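\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Errors in variables without instruments: identification in spaces of generalized functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonparametric regression with classical errors in variables is examined when there is no instrument, no second measurement and no known error distribution. For one regressor, under smoothness conditions, a necessary and sufficient condition for identification is derived. Every failure confuses the direct and the reverse regression of a bivariate density from one of five explicit families. This corrects the identification theorem of Schennach and Hu (2013), which misses three of the families, one of them infinite-dimensional. For any number of regressors, identification is proved for regression functions with a suitably separated critical point. No moments are required of the errors, and the measurement errors may be mutually dependent.
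\end{abstract}

\section{Introduction}

The subject of this paper is regression with mismeasured regressors when only the outcome and a single measurement are observed. The model is
\begin{equation}
y=g(x^*)+u_y,\qquad x=x^*+u_x, \label{model}
\end{equation}
where $x^*\in R^d$, $u_x\in R^d$ and $u_y\in R$ are independent and unobserved. Neither $g$ nor any of the three distributions is known. Thus (\ref{model}) is a convolution equation in which every factor is unknown.

The usual remedy is to add equations. Kotlarski (1967) uses a second measurement; Newey (2001) and Schennach (2007) use an instrument. Zinde-Walsh (2010) solves the resulting systems in the space $S^*$ of tempered generalized functions, which admits several regressors, singular distributions and regression functions of polynomial growth. The question addressed here is when the additional equations are needed at all.

For linear $g$ Reiers\o l (1950) showed that the slope is identified unless $x^*$ is normal and an error has a normal component. Ben-Moshe (2021) treats several linear regressors. The standard nonparametric result is due to Schennach and Hu (2013). It takes $d=1$, centered errors with non-vanishing characteristic functions, and regularity conditions on $g$ and on the distribution of $x^*$. It asserts identification whenever $g$ is not of the form
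\begin{equation}
g(x)=c_1+c_2\log (e^{c_3x}+c_4). \label{SH}
\end{equation}
Later work, such as P\"oll\"anen and Marttinen (2024), builds on this assertion. It does not hold as stated.

\medskip
\textbf{Example 1.} \textit{Let $E_1,E_2$ be independent standard exponential variables, and observe $x=\log E_1$, $y=E_1+E_2$. Then (\ref{model}) holds with}
\[
g(x)=e^x+1,\qquad x^*=\log E_1,\qquad u_x=0,\qquad u_y=E_2-1.
\]
\textit{The ratio $W=E_1/y$ is uniform and independent of $y$ (see Lukacs, 1955). Hence (\ref{model}) also holds with}
\[
g(x)=e^{x+1},\qquad x^*=\log y-1,\qquad u_x=\log W+1,\qquad u_y=0 .
\]
\textit{Adding independent centered normal variables to $x$ and $y$ makes all four errors non-degenerate. The errors have mean zero, and the latent densities are bounded, positive and analytic. The characteristic functions of $x^*,g(x^*),u_x,u_y$ have no zeros. Neither regression function has the form (\ref{SH}), and their derivatives differ by the factor $e$.}
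\medskip

Three questions follow. 1.~What relation must hold between two models that fit the same data? 2.~What are all its solutions for one regressor? 3.~What can be said for several regressors?

The relation involves ratios of unknown characteristic functions. Zinde-Walsh (2010) shows that division in $S^*$ is well behaved under a polynomial growth condition, which fails for normal errors. Here polynomial growth of the ratios is proved, even for supersmooth errors. The relation then becomes a functional equation in generalized functions, and for monotone $g$ it can be solved completely.

The idea of comparing a model with error only in $x$ to a model with error only in $y$ is due to Schennach and Hu (2013). Densities that admit both descriptions go back to Narumi (1923); see Arnold, Castillo and Sarabia (1999). They were studied, by differentiating the log-density, in Hoyer et al.\ (2009) and Zhang and Hyv\"arinen (2009). The latter assume smooth noise densities that are positive on the whole line, and their cases correspond to the first three families below. In (\ref{model}) the objects that play the role of noise densities are not known in advance to be positive, smooth, or even measures. The last two families arise from singular solutions.

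For several regressors the closest result is that of Gassiat, Le Corff and Leh\'ericy (2022). They need no condition on the error distributions, but both $x^*$ and $g(x^*)$ must have tails lighter than normal.

Section 2 derives the relation and the growth bound. Section 3 solves it for monotone $g$. Section 4 proves identification from a critical point in any dimension and gives the necessary and sufficient condition for $d=1$.

\section{Observational equivalence in generalized functions}

\subsection{Structures and multipliers}

The spaces $D,S$ of test functions and their duals $D^*,S^*$ are those of Schwartz (1966). The value of a functional $A$ at $\psi$ is $(A,\psi)$, and $Ft(\nu)(s)=\int e^{is^Tx}d\nu(x)$. The letter $C$ denotes constants that may change from line to line. Let $\phi_x,\phi_y$ be the characteristic functions of the errors, and put
\[
\Psi(s,t)=E\exp\{is^Tx^*+itg(x^*)\}.
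\]

\textbf{Assumption 1.} \textit{The variables $x^*,u_x,u_y$ are mutually independent. Each of $\phi_x,\phi_y$ is non-zero on a dense set.}

\medskip
The errors may be degenerate, discrete, uniform or heavy-tailed, and the components of $u_x$ may be dependent.

\medskip
\textbf{Assumption 2.} \textit{The variable $x^*$ has a density $f$ that is positive on a connected open set $I$ and zero elsewhere. The boundary of $I$ is bounded or empty. Both $f$ and $g$ are smooth ($C^\infty$) on $I$, and $g$ has finitely many critical points.}

\medskip
For $d=1$ the set $I$ is any open interval. Nothing is assumed about the behavior of $f$ or $g$ at its ends.

Call the law of $(x^*,g(x^*))$ the \emph{design}. A \emph{structure} is a design together with the two error laws. A \emph{translate} of a structure is obtained by adding a constant vector to $(x^*,g(x^*))$ and subtracting it from $(u_x,u_y)$. A second structure is marked by tildes. Two structures are \emph{observationally equivalent} if they give the same law of $(x,y)$, that is,
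\begin{equation}
\Psi(s,t)\phi_x(s)\phi_y(t)=\tilde\Psi(s,t)\tilde\phi_x(s)\tilde\phi_y(t). \label{equiv}
\end{equation}
A structure is \emph{identified} in a class if every equivalent structure in that class is a translate of it. Any centering of the errors, such as zero means, removes the translation.

\begin{lemma}\label{mult}
Let two equivalent structures satisfy Assumption 1, and suppose that $\Psi(s,\cdot)\not\equiv0$ for every $s$. There are continuous functions $\alpha,\beta$, equal to one at the origin, such that
\begin{equation}
\alpha(s)\Psi(s,t)=\beta(t)\tilde\Psi(s,t), \label{rel}
\end{equation}
$\phi_x=\alpha\tilde\phi_x$ and $\tilde\phi_y=\beta\phi_y$. Locally each is a ratio of Fourier transforms of finite measures, with non-vanishing denominator. If $\alpha_1,\beta_1$ are continuous, have no zeros, equal one at the origin and satisfy (\ref{rel}), then $\alpha=\alpha_1$ and $\beta=\beta_1$.
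\end{lemma}

\begin{proof}
Put $\alpha=\phi_x/\tilde\phi_x$ and $\beta=\tilde\phi_y/\phi_y$ on the dense open sets where the denominators are non-zero. There (\ref{rel}) holds. Given $s_0$, choose $t_0$ with $\phi_y(t_0)\Psi(s_0,t_0)\ne0$. The formula $\alpha(s)=\beta(t_0)\tilde\Psi(s,t_0)/\Psi(s,t_0)$ extends $\alpha$ continuously to a neighborhood of $s_0$. For every $t$, both $\Psi(\cdot,t)$ and $\tilde\Psi(\cdot,t)$ are Fourier transforms of non-zero measures, so $\beta$ extends in the same way. The identities extend by continuity.

For the last claim, $(\alpha/\alpha_1)(s)=(\beta/\beta_1)(t)$ on the open set $\{\Psi\neq0\}$. This set projects onto all $s$ and all $t$. So both ratios are locally constant, and therefore equal to one.
\end{proof}

Note that $\alpha(-s)=\overline{\alpha(s)}$ and $\beta(-t)=\overline{\beta(t)}$. If the Lemma also applies with the structures interchanged, the multipliers it then gives are $1/\alpha$ and $1/\beta$.

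\subsection{Polynomial growth and the exchange formula}

Let $d=1$ and consider the condition
\begin{equation}
g\text{ has no critical point, and }|\tilde g'(\tilde x_0)|<|g'(x_0)|\text{ for some }x_0,\tilde x_0. \label{slope}
\end{equation}
Under it write $J=g(I)$ and $k=g^{-1}$. Let $h=f(k)|k'|$ be the density of $g(x^*)$. Then $\Psi(s,\cdot)=Ft(he^{isk})\not\equiv0$, so Lemma \ref{mult} applies.

\begin{lemma}\label{growth}
Let two equivalent structures satisfy Assumptions 1, 2 and (\ref{slope}). Then $\alpha$ and $\beta$ grow at most polynomially.
\end{lemma}

\begin{proof}
Let $\|\zeta\|_n$ be the infimum of the total variations $\|\nu\|$ of complex measures with $Ft(\nu)=\zeta$ on $[-n,n]$, where $n>0$ is real. This is a Banach algebra norm for functions on $[-n,n]$. It dominates the supremum norm and is non-decreasing in $n$. By Wiener's lemma, a ratio of Fourier transforms of finite measures is locally such a transform wherever the denominator is non-zero (Katznelson, 2004, ch.~VIII). A partition of unity then shows that $\|\alpha\|_n$ and $\|\beta\|_n$ are finite.

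Fix $q>1/|g'(x_0)|$. We show that for large $n$
\begin{equation}
\|\alpha\|_n\le C\|\beta\|_{qn}. \label{contr}
\end{equation}
Choose a compact interval $\Lambda\subset J$ around $g(x_0)$ with $q'=\max_\Lambda|k'|<q$. Choose $K\in S$ such that $Ft(K)$ is supported in $(-q,q)$ and equals one on $[-q',q']$. Put $K_n(z)=nK(nz)$, and let $Ft(\nu)=\beta$ on $[-qn,qn]$. Multiply (\ref{rel}) by $(2\pi)^{-1}Ft(K)(t/n)e^{-ity}$ and integrate in $t$. This gives
\begin{equation}
\alpha(s)M_y(s)=E\big[e^{is\tilde x^*}(K_n*\nu)(y-\tilde g(\tilde x^*))\big], \label{slice}
\end{equation}
where $M_y(s)=E[e^{isx^*}K_n(y-g(x^*))]$. The norm of the right side of (\ref{slice}) is at most $E|K_n*\nu|(y-\tilde g(\tilde x^*))$. The integral of this bound over $y$ is at most $\|K\|_{L_1}\|\nu\|$. Hence $\|\alpha M_y\|_n\le C\|\nu\|$ for some $y\in\Lambda$.

Next, with $\Delta=n(k(y-z/n)-k(y))$,
\[
e^{-isk(y)}M_y(s)=\int K(z)h(y-z/n)e^{i(s/n)\Delta}dz .
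\]
The part $|z|>\sqrt n$ has norm at most $n\sup_{|z|>\sqrt n}|K(z)|$, which tends to zero. On the other part $h$ is bounded. For fixed $z$ we have $h(y-z/n)\to h(y)$ and $\Delta\to-zk'(y)$, uniformly on $\Lambda$. The norm $\|e^{i(s/n)\Delta}-e^{i(s/n)\Delta'}\|_n$ depends only on $\Delta-\Delta'$. It is at most 2, and it tends to zero with $\Delta-\Delta'$ by continuity of translation in $L_1$. Also, for $|s|\le n$,
\[
\int K(z)e^{-i(s/n)zk'(y)}dz=1.
\]
Dominated convergence therefore gives $\|e^{-isk(y)}M_y-h(y)\|_n\to0$ uniformly on $\Lambda$. By the Neumann series, $\|1/M_y\|_n\le2/\min_\Lambda h$ for large $n$. This proves (\ref{contr}).

The argument used only that, in one of the designs, one coordinate is a smooth function of the other and the latter has a positive continuous density. Applied to $\tilde g(\tilde x^*)$ as a function of $\tilde x^*$, it gives $\|\beta\|_n\le C\|\alpha\|_{\tilde qn}$ for any $\tilde q>|\tilde g'(\tilde x_0)|$. By (\ref{slope}) we can arrange $\theta=q\tilde q<1$. Then $\|\alpha\|_n\le C\|\alpha\|_{\theta n}$ for large $n$. Iterating $O(\log n)$ times bounds $\|\alpha\|_n$, and then $\|\beta\|_n$, by a power of $n$.
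\end{proof}

Whenever $\alpha,\beta$ grow polynomially, in any dimension, $A=Ft^{-1}(\alpha)$ and $B=Ft^{-1}(\beta)$ are real elements of $S^*$. For $\psi(x)=\int e^{is^Tx}\hat\psi(s)ds$ in $S$ put
\[
A_\psi(x)=(A,\psi(x+\cdot))=\int\alpha(s)e^{is^Tx}\hat\psi(s)ds,
\]
and define $B_\omega$ similarly for $\omega\in S$. These functions have bounded derivatives of all orders and vanish at infinity, by the Riemann--Lebesgue lemma. Integrating (\ref{rel}) against $\hat\psi$, and then against $\hat\omega$, gives
\begin{align}
E\big[A_\psi(x^*)e^{itg(x^*)}\big]&=\beta(t)E\big[\psi(\tilde x^*)e^{it\tilde g(\tilde x^*)}\big], \label{ex1}\\
E\big[A_\psi(x^*)\omega(g(x^*))\big]&=E\big[\psi(\tilde x^*)B_\omega(\tilde g(\tilde x^*))\big]. \label{ex2}
\end{align}

\section{Solutions to the equation: monotone regression}

In this section $d=1$.

\subsection{Reversible densities}

Call a probability density on $R^2$ \emph{listed} if, after separate affine changes of $x$ and $y$, it is proportional to one of the following functions. The parameters are restricted to those that make the function integrable.

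\begin{enumerate}
\item[(F1)] A bivariate normal density with non-zero correlation.
\item[(F2)] $\exp(\lambda x+\mu y-c_1e^x-c_2e^y-e^{x+y})$, with $c_1,c_2\ge0$.
\item[(F3)] $e^{\lambda x+\mu y}(c_0+c_1e^x+c_2e^y+c_3e^{x+y})^{-r}$, with $r>0$, $c_i\ge0$ and $c_0c_3\ne c_1c_2$.
\item[(F4)] $e^{\lambda x+\mu y}(L_1(x)L_2(y)-c)^{r-1}$ on $\{L_1(x)>0,\ L_1(x)L_2(y)>c\}$, with $c,r>0$. Each $L_i(z)$ is one of $z$, $e^z-1$, $e^z$, and they are not both $e^z$.
\item[(F5)] $e^{-x-y}$ on $\{x\in I,\ y>m(x)\}$. Here $m$ is any smooth function with $m'<0$ on an open interval $I$, and both $I$ and $m(I)$ are unbounded above.
\end{enumerate}

A pair $(X,Y)$ with a listed density is reversible, in the sense that
\begin{equation}
Y=m(X)+V,\qquad X=k(Y)+U, \label{rev}
\end{equation}
with $V$ independent of $X$ and $U$ independent of $Y$. For (F1) this is familiar. In the other cases fixing $x$ gives the following table; $k$ and $U$ are obtained symmetrically.
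\[
\begin{array}{lll}
 & m(x) & \text{density of }V\text{, up to a constant}\\[3pt]
\text{(F2)} & -\log(c_2+e^x) & \exp(\mu v-e^v)\\[3pt]
\text{(F3)} & \log\dfrac{c_0+c_1e^x}{c_2+c_3e^x} & e^{\mu v}(1+e^v)^{-r}\\[10pt]
\text{(F4)} & L_2^{-1}(c/L_1(x)) & e^{\mu v}v^{r-1}\text{ or }e^{\mu v}(e^v-1)^{r-1},\quad v>0\\[3pt]
\text{(F5)} & m(x) & e^{-v},\quad v>0
\end{array}
\]
The row for (F4) uses that $L_2(z+v)-L_2(z)$ equals $v$ or $e^z(e^v-1)$. In (F4) and (F5), $k=m^{-1}$.

The characteristic functions $\phi_U,\phi_V$ are normal, gamma, or products and ratios of gamma functions, so they have no zeros. Call the law of $(X,m(X))$ the \emph{direct design} and the law of $(k(Y),Y)$ the \emph{reverse design}. Both satisfy Assumption 2 and have no critical point. We allow constants to be moved between $m$ and $V$, and between $k$ and $U$. Together with translations of $(X,Y)$, this lets the two designs be translated independently.

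\subsection{The functional equation and its local solutions}

Suppose that Lemma \ref{growth} applies, and let $F=Ft^{-1}(\alpha\Psi)\in S^*(R^2)$. Its value at $\psi(x)\omega(y)$ is either side of (\ref{ex2}). Therefore $F$ is supported in the closure of $\tilde I\times J$, and
\begin{equation}
F=h(y)A(x-k(y))\ \text{ on }R\times J,\qquad F=\tilde f(x)B(y-\tilde g(x))\ \text{ on }\tilde I\times R. \label{F}
\end{equation}
Comparing supports, and noting that $I+\supp A$ is open, we get
\begin{equation}
I+\supp A\subset\tilde I,\qquad \tilde g(\tilde I)+\supp B\subset\bar J. \label{supp}
\end{equation}
Since $A_\psi$ and $B_\omega$ vanish at infinity, we also have the \emph{decay property}: on a half-line, neither $A$ nor $B$ can be a continuous function bounded away from zero.

Call a point \emph{ordinary} for a generalized function if, on some neighborhood, the function is either zero or smooth without zeros. Call any other point a \emph{break point}. Break points lie in the support. By (\ref{F}), a point $(x,y)\in\tilde I\times J$ is a break point of $F$ exactly when $x-k(y)$ is one of $A$, and exactly when $y-\tilde g(x)$ is one of $B$.

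\begin{lemma}\label{break}
At each break point of $F$ in $\tilde I\times J$ we have $\tilde g'(x)k'(y)=1$. In particular, each break point $u$ of $A$ satisfies
\begin{equation}
\tilde g'(x+u)=g'(x)\quad\text{for all }x\in I. \label{match}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{F}),
\[
(\partial_y+k'\partial_x)F=(h'/h)F,\qquad(\partial_x+\tilde g'\partial_y)F=(\tilde f'/\tilde f)F.
\]
Near a point where $\tilde g'(x)k'(y)\ne1$ these equations can be solved as $\nabla F=WF$, with $W$ a smooth vector function. Locally $F$ lies in some Sobolev space, and the equation raises its order by one. By induction $F$ is smooth. Along segments it solves a linear ordinary differential equation, so on a small disc it vanishes everywhere or nowhere. For (\ref{match}) take the points $(x+u,g(x))$, which lie in $\tilde I\times J$ by (\ref{supp}).
\end{proof}

Now let $A$ be smooth and without zeros on an open interval $T$. The set
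\[
\Sigma=\{(x,y):y\in J,\ x-k(y)\in T\}\subset\tilde I\times J
\]
is open and connected. By (\ref{F}), $B$ is smooth and without zeros on the interval $T'=\{y-\tilde g(x):(x,y)\in\Sigma\}$. Put $a=\log|A|$ on $T$, $b=\log|B|$ on $T'$, and $\ell=\log|F|$ on $\Sigma$.

\begin{lemma}\label{local}
Suppose that the points $u\in T$ satisfying (\ref{match}) form a set with empty interior. Then one of the following holds on $\Sigma$.

(a) $\ell$ is affine.

(b) $a''(u)=a_0e^{pu}$, $b''(v)=b_0e^{qv}$ and $\ell_{xy}=ce^{px+qy}$, with $a_0b_0c\ne0$.

(c) $a''$, $b''$ and $\ell_{xy}$ have no zeros. The functions $w_1=|a''|^{-1/2}$ and $w_2=|b''|^{-1/2}$ satisfy $w_i''=\kappa_iw_i$ with constants $\kappa_i$. Moreover $\ell=\mathrm{const}+\lambda x+\mu y+\rho\log P$, where $\rho\ne0$ and
\begin{equation}
P=|k'(y)|^{-1/2}w_1(x-k(y))=|\tilde g'(x)|^{-1/2}w_2(y-\tilde g(x)). \label{P}
\end{equation}
\end{lemma}

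\begin{proof}
Write $u=x-k(y)$ and $v=y-\tilde g(x)$. From (\ref{F}), $\ell_x=a'(u)$, $\ell_y=b'(v)$ and
\begin{equation}
G:=\ell_{xy}=-k'(y)a''(u)=-\tilde g'(x)b''(v). \label{G}
\end{equation}
If $a''\equiv0$ then $b''\equiv0$, because $\tilde g'$ has finitely many zeros. This gives (a).

Otherwise let $T_0$ be a component of $\{a''\ne0\}$, and work on the corresponding part of $\Sigma$. There (\ref{G}) has the same form as (\ref{F}). Repeating the computation gives
\[
\frac{(\log|G|)_{xy}}{G}=\frac{(\log|a''|)''}{a''}(u)=\frac{(\log|b''|)''}{b''}(v).
\]
Denote the middle expression by $\kappa(u)$. The operator $\partial_x+\tilde g'\partial_y$ annihilates $v$, so $\kappa'(u)(1-\tilde g'(x)k'(y))=0$. Thus $\kappa'(u)=0$ whenever (\ref{match}) fails, and by hypothesis $\kappa$ is constant.

If $\kappa=0$, then $a''$ and $b''$ are exponentials. If $\kappa\ne0$, the equation $(\log|a''|)''=\kappa a''$ says that $w_1w_1''-(w_1')^2$ is constant. Differentiating shows that $w_1''/w_1$ is constant, and the same holds for $w_2$. In both cases $|a''|$ stays away from zero on bounded subsets of $T_0$. Hence $T_0=T$.

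Finally, $\log|a''|-\kappa a$ and $\log|b''|-\kappa b$ are affine. So both partial derivatives of $\log|G|-\kappa\ell$ are constant. For $\kappa=0$ this gives (b). For $\kappa\neq0$ it gives (c), with $P=|G|^{-1/2}$ and $\rho=-2/\kappa$.
\end{proof}

If (\ref{match}) holds for an interval of values $u$, differentiation in $u$ shows that $g$ is linear. So the hypothesis of Lemma \ref{local} always holds for non-linear $g$.

\subsection{All equivalent structures}

\begin{theorem}\label{main}
Let $d=1$ and let two structures satisfy Assumptions 1 and 2. Suppose that at least one of the two regression functions has no critical point. The structures are observationally equivalent if and only if one of the following holds.

(i) They are translates.

(ii) Possibly after interchanging them, the first has the reverse design and the second the direct design of the same listed density, and
\[
\phi_x=\phi_U\tilde\phi_x,\qquad\tilde\phi_y=\phi_V\phi_y .
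\]
\end{theorem}

\begin{proof}
For the reverse and direct designs, (\ref{rev}) gives $\phi_U(s)\Psi=\phi_V(t)\tilde\Psi$, since both sides are the characteristic function of $(X,Y)$. So (ii) implies (\ref{equiv}), as does (i).

For the converse it suffices to prove the statements about the designs. The uniqueness part of Lemma \ref{mult} then determines $\alpha$ and $\beta$, and with them the relation between the errors. We may translate either structure, and we may apply common affine changes of $x$ and of $y$ to both.

Step 1 reduces the problem to (\ref{slope}). Step 2 treats the case in which $A$ has no break point. Steps 3--5 treat the other case.

\medskip
\emph{Step 1.} The structures can be labeled so that (\ref{slope}) holds, unless $|g'|$ and $|\tilde g'|$ are the same constant. In that case we may take $\Psi=\varphi(s+t)$ and $\tilde\Psi=\tilde\varphi(s\pm t)$, where $\varphi=Ft(f)$ and $\tilde\varphi=Ft(\tilde f)$.

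With the minus sign, evaluate (\ref{rel}) at $(z,z)$ and $(z,-z)$. This gives $|\varphi(2z)\tilde\varphi(2z)|=1$ for small $z$, which is impossible for densities.

With the plus sign, $s=-t$ gives $\beta(t)=\alpha(-t)$, and $t=0$ gives $\tilde\varphi=\alpha\varphi$. Hence $\alpha(s)=\alpha(s-z)\alpha(z)$ for all $s$ and small $z$. So $\alpha(s)=e^{ics}$ with $c$ real, and the designs are translates.

From now on (\ref{slope}) holds.

\medskip
\emph{Step 2.} Suppose that $A$ has no break point. Since $A\ne0$, it is smooth and without zeros on $R$. By (\ref{supp}), $\tilde I=R$. By (\ref{F}), $\supp B=\bar J-\tilde g(x)$ for every $x$. As $\tilde g$ is not constant, $J=R$.

If (\ref{match}) held on an interval, $g$ would be linear. Then $I=R$ and $\tilde g'$ would equal the constant $g'$, contrary to (\ref{slope}). So Lemma \ref{local} applies, with $\Sigma=R^2$.

The decay property excludes (a). In (b) and (c) the function $a$ is strictly convex or strictly concave. A convex or monotone function is bounded below on some half-line, so $a$ must be concave and not monotone. Thus $A$ decays exponentially, and $\int A=\alpha(0)=1$. The same holds for $B$. By (\ref{F}), $F$ is a probability density whose reverse and direct designs are the given ones. Also $\ell_{xx}<0$ and $\ell_{yy}<0$. It remains to show that $F$ is listed.

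In case (b), (\ref{G}) shows that $k'(y)e^{-pk(y)}$ is a non-zero multiple of $e^{qy}$. If $p\ne0=q$, the positive function $e^{-pk}$ would be affine and non-constant on $R$, which is impossible. The case $p=0\ne q$ is excluded in the same way. If $p=q=0$, then $\ell$ is quadratic with $\ell_{xy}\neq0$, which is (F1). If $pq\ne0$, rescale to $p=q=1$. From $\ell_{xy}=ce^{x+y}$, $\ell_{xxx}=\ell_{xx}$ and $\ell_{yyy}=\ell_{yy}$ we get
\[
\ell=\mathrm{const}+\lambda x+\mu y-c_1e^x-c_2e^y+ce^{x+y}.
\]
Concavity in each variable gives $c_1,c_2\ge0$ and $c<0$. After a translation this is (F2).

In case (c), $w_1$ is positive on $R$, solves $w_1''=\kappa_1w_1$, and satisfies $\rho(\log w_1)''=a''<0$. This forces $\kappa_1>0$ and makes $w_1$ a multiple of a shifted hyperbolic cosine, so $\rho<0$. Likewise $\kappa_2>0$. Rescale so that $\kappa_1=\kappa_2=1/4$. By (\ref{P}), $P_{xx}=P_{yy}=P/4$, and therefore
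\[
P=e^{-(x+y)/2}(c_0+c_1e^x+c_2e^y+c_3e^{x+y}).
\]
Positivity of $P$ gives $c_i\ge0$, and $\ell_{xy}\ne0$ gives $c_0c_3\ne c_1c_2$. This is (F3).

\medskip
\emph{Step 3.} Suppose that $A$ has a break point. By (\ref{match}) we may translate the second structure so that this point is $0$ and $\tilde g=g$ on $I\subset\tilde I$. Then $0$ is a break point of $B$ as well, and (\ref{supp}) gives $\tilde g(\tilde I)\subset\bar J$.

If $\tilde g(x)\in J$, then $(x,\tilde g(x))$ is a break point of $F$. By Lemma \ref{break}, $\tilde g'(x)$ then has the sign of $g'$. If $\tilde g(x)$ is an endpoint of $J$, then $x$ is an extremum and $\tilde g'(x)=0$. So $\tilde g$ is strictly monotone, and $\tilde g(\tilde I)$ is an open interval between $J$ and $\bar J$. It follows that $\tilde I=I$ and $\tilde g=g$. By (\ref{slope}), $g$ is not linear.

We claim that $A$ has no break point $u_0\ne0$. Otherwise (\ref{match}) gives $g(x+u_0)=g(x)+v_0$ on $I$, with $v_0\ne0$, so $J+v_0\subset J$. The points $(x+u_0,g(x))$ lie in $\supp F$, so $-v_0\in\supp B$ and $J-v_0\subset\bar J$. Hence $J=R$. Since $k(y+v_0)=k(y)+u_0$, also $I=R$. The shift by $(u_0,v_0)$ preserves both $x-k(y)$ and $y-g(x)$, so by (\ref{F})
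\[
F(x+u_0,y+v_0)=\frac{h(y+v_0)}{h(y)}F=\frac{\tilde f(x+u_0)}{\tilde f(x)}F .
\]
The two ratios must agree on $\supp F$, which contains $(x,g(x))$ and $(x+u_0,g(x))$. Thus $\tau(x)=\tilde f(x+u_0)/\tilde f(x)$ has period $u_0$. For every $x$,
\[
\sum_{j=-\infty}^{\infty}\tilde f(x+ju_0)=\tilde f(x)\sum_{j=-\infty}^{\infty}\tau(x)^j=\infty .
\]
This contradicts the integrability of $\tilde f$ and proves the claim. So on each of $(-\infty,0)$ and $(0,\infty)$, $A$ is either zero or smooth without zeros.

\medskip
\emph{Step 4.} Suppose that $A$ is non-zero on one of these half-lines. Reflect the axes so that this half-line is $T=(0,\infty)$ and $g'<0$. By (\ref{supp}), $I$ is unbounded above. Since $T'$ contains positive points, so is $J$. Thus $\Sigma=\{x\in I,\ y>g(x)\}$ and $T'=(0,\infty)$. Apply Lemma \ref{local}.

In case (a), $|F|$ is a multiple of $e^{\lambda x+\mu y}$ on $\Sigma$, and the decay property gives $\lambda,\mu<0$. By (\ref{F}) this function is proportional on $\Sigma$ both to $h(y)e^{\lambda(x-k(y))}$ and to $\tilde f(x)e^{\mu(y-g(x))}$. It is therefore integrable over $\Sigma$, and after normalization its marginals are $\tilde f$ and $h$. This is a density (F5) with the required designs.

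In case (b), let $(x,y)$ tend to the graph of $g$ in (\ref{G}). We get $a_0/g'(x)=b_0g'(x)$, which is impossible for non-linear $g$.

In case (c), $w_1$ and $w_2$ extend smoothly to $0$. The same limit in (\ref{P}) gives $|g'(x)|w_1(0)=w_2(0)$, so $w_1(0)=w_2(0)=0$. Each $w_i$ is positive on $(0,\infty)$. After a positive rescaling of the axes it is therefore a multiple of $z$ or of $\sinh(z/2)$.

If $w_1$ is linear put $\xi=x$; otherwise put $\xi=e^x$ and multiply $P$ by $e^{x/2}$. Define $\eta$ from $w_2$ and $y$ in the same way, and call the resulting product $Q$. By (\ref{P}), $Q$ is affine in each of $\xi,\eta$ separately. Since $\Sigma$ is connected, $Q=c_0+c_1\xi+c_2\eta+c_3\xi\eta$ on $\Sigma$.

The function $Q$ vanishes on the graph of $g$. In the coordinates $(\xi,\eta)$ this graph is a decreasing curve on which both coordinates are unbounded above. If $c_3=0$, the curve is a whole line. Both coordinates then take negative values, so $\xi=x$, $\eta=y$ and $g$ is linear, which is excluded. Hence the curve is the whole upper branch of a hyperbola $(\xi-\xi_0)(\eta-\eta_0)=c$ with $c>0$. If $\xi=e^x$, this requires $\xi_0\ge0$. After a translation, $\xi-\xi_0$ is thus a positive multiple of $x$, $e^x-1$ or $e^x$, and similarly for $\eta-\eta_0$. They are not both pure exponentials, since $g$ is not linear. In particular, one of $I,J$ has a finite left endpoint.

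Put $r=\rho+1$. Compare $|F|\propto e^{\lambda x+\mu y}P^{r-1}$ with (\ref{F}) and (\ref{P}), and use $f=h(g)|g'|$. This yields
\begin{equation}
f\propto e^{\lambda x+\mu g(x)}|g'|^{(1+r)/2},\qquad\tilde f\propto e^{\lambda x+\mu g(x)}|g'|^{(1-r)/2}. \label{dens}
\end{equation}
If $r=0$ the designs coincide. Otherwise interchange them if necessary, so that (\ref{dens}) holds with $r>0$. With this $r$ define $F_0=e^{\lambda x+\mu y}P^{r-1}$ on $\Sigma$. By (\ref{P}) and (\ref{dens}),
\[
F_0\propto h(y)A_0(x-k(y))\propto\tilde f(x)B_0(y-g(x)),
\]
where $A_0(u)=e^{\lambda u}w_1(u)^{r-1}$ and $B_0(v)=e^{\mu v}w_2(v)^{r-1}$. Both are integrable at $0$.

If $J$ has a finite left endpoint, then for fixed $y\in J$ the factor $B_0(y-g(x))$ has a finite limit as $x\to\infty$. So $A_0(x-k(y))=O(\tilde f(x))$, and $A_0$ is integrable. If $I$ has a finite left endpoint, $B_0$ is integrable for the same reason. In either case $F_0$ is integrable. After normalization it is a density (F4) with marginals $\tilde f$ and $h$, as required.

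\medskip
\emph{Step 5.} The remaining case is $\supp A=\{0\}$, so that $\alpha$ is a polynomial. Since $\tilde g=g$ is non-linear and has no critical point, (\ref{slope}) also holds with the structures interchanged. Apply Steps 2--4 to the interchanged pair. Either they prove the Theorem, or they show that $1/\alpha$ is a polynomial times some $e^{ics}$. In the latter case $\alpha$ is constant, so $\alpha=1$ and $f=\tilde f$.
\end{proof}

The exceptions found by Reiers\o l (1950) and by Schennach and Hu (2013) correspond to (F1) and (F2). Family (F3) contains bounded S-shaped regression functions. Family (F4) contains $e^{-x}$, $-\log x$ and $1/x$. Family (F5) shows that no parametric list of exceptional functions $g$, or of exceptional densities $f$, can be complete.

\medskip
\textbf{Example 2.} \textit{Let $g$ be any smooth, convex, non-linear function on $R$ with $g'<0$. Choose $\lambda,\mu<0$ with $-\lambda/\mu$ interior to the range of $g'$. Then $e^{\lambda x+\mu g(x)}$ is integrable, and the latent densities}
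\[
\tilde f\propto e^{\lambda x+\mu g(x)},\qquad f\propto|g'(x)|e^{\lambda x+\mu g(x)}
\]
\textit{give the two designs of a density (F5). Conversely, let $f$ be any smooth positive density on $R$, and put $g(x)=-\log\int_{-\infty}^xe^zf(z)dz$. Then $f=|g'|e^{-x-g}$, so $(f,g)$ is a reverse design in (F5).}

\section{Identification from a critical point}

Now $d$ is arbitrary.

\subsection{Smooth designs}

\textbf{Definition.} \textit{A critical point $x_0$ of $g$ is separated if:}

\textit{(a) no other critical point has the value $g(x_0)$;}

\textit{(b) the Hessian at $x_0$ is non-singular, or $d=1$ and some derivative of $g$ is non-zero at $x_0$;}

\textit{(c) the band $\{x\in I:|g(x)-g(x_0)|\le\epsilon\}$ is compact for some $\epsilon>0$, or else $I=R^d$, $g$ is a polynomial and $f\in S$.}

\medskip
The point may be a local maximum, a local minimum or a saddle. For $d=1$, compactness in (c) says only that $g(x_0)$ is not the limit of $g$ at an end of $I$. When the band is compact, no tail condition is imposed on $f$.

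\begin{theorem}\label{crit}
Let two observationally equivalent structures satisfy Assumptions 1 and 2. If each regression function has a separated critical point, the structures are translates.
\end{theorem}

\begin{proof}
\emph{Step 1.} Take $\epsilon$ so small that $x_0$ is the only critical point in the band. Let $\chi\in D(R)$ be supported within $\epsilon$ of $g(x_0)$ and equal one near $g(x_0)$. For smooth $\psi$ with bounded derivatives put
\[
H_t(\psi)=\int\psi(x)f(x)\chi(g(x))e^{itg(x)}dx .
\]
There are $c\ne0$, $\sigma,\delta>0$ and an integer $N$ such that for $t\ge1$
\begin{equation}
\big|H_t(\psi)-ct^{-\sigma}e^{itg(x_0)}\psi(x_0)\big|\le Ct^{-\sigma-\delta}\|\psi\|_{C^N}. \label{sp}
\end{equation}
For the part of the integral near $x_0$ this is the stationary phase formula. With a non-singular Hessian, $\sigma=d/2$ and $\delta=1$ (H\"ormander, 1983, Theorem 7.7.5). If $d=1$ and the first non-zero derivative has order $j$, then $\sigma=\delta=1/j$ (Stein, 1993, ch.~VIII, Proposition 3).

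The rest of the integral is bounded by the right side of (\ref{sp}) after repeated integration by parts along $\nabla g/|\nabla g|^2$. This is immediate for a compact band. For polynomial $g$, remove a small open ball around $x_0$ from the band. The minimum of $|\nabla g|^2$ over the remaining points with $|x|\le n$ is a positive semialgebraic function of $n$. It is therefore bounded below by a power of $n$ (H\"ormander, 1983, Appendix A.2), and $f\in S$ makes all the integrals converge.

The same estimate holds for the second structure. Write $\chi(y)=\int\hat\chi(z)e^{izy}dz$. Then
\begin{equation}
H_t(e^{is^T\cdot})=\int\hat\chi(z)\Psi(s,t+z)dz. \label{avg}
\end{equation}
By (\ref{sp}) this is non-zero for large $t$. So Lemma \ref{mult} applies, in both directions.

\medskip
\emph{Step 2.} We show that $\alpha$ and $\beta$ grow polynomially. Let $M_\alpha(n)$ and $M_\beta(n)$ be their maximal moduli on the ball of radius $n$.

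Given $s$, take $t=C_1(1+|s|)^{N/\delta}$ with $C_1$ large. By (\ref{sp}), the modulus of (\ref{avg}) is at least $|c|t^{-\sigma}/2$. The part $|z|>t$ contributes $O(t^{-\sigma-1})$. Hence $|\Psi(s,t')|\ge t^{-\sigma}/C$ for some $t'\in[0,2t]$. By (\ref{rel}) and $|\tilde\Psi|\le1$, with $p=1+N/\delta$ and $n$ large,
\[
M_\alpha(n)\le Cn^{p\sigma}M_\beta(n^p).
\]

Next take $\psi\in D$ supported close to the separated critical point of $\tilde g$ and equal to one there. The second version of (\ref{sp}) gives, for large $t$,
\[
\Big|\int\hat\psi(s)\tilde\Psi(s,t)ds\Big|\ge t^{-\tilde\sigma}/C.
\]
Since $\hat\psi\in S$, the part $|s|>t^{1/(2p)}$ is negligible. So $|\tilde\Psi(s,t)|\ge t^{-\tilde\sigma}/C$ for some $|s|\le t^{1/(2p)}$. By (\ref{rel}),
\[
M_\beta(n)\le Cn^{\tilde\sigma}M_\alpha(n^{1/(2p)}).
\]
Together the two bounds give $M_\alpha(n)\le n^qM_\alpha(\sqrt n)$ for some $q$ and all large $n$. Iteration gives $M_\alpha(n)\le Cn^{2q}$, and the bound for $\beta$ follows.

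\medskip
\emph{Step 3.} Let $\Gamma$ be the compact set made up of the boundary of $\tilde I$ and the critical points of $\tilde g$. Let $\psi\in D$ have support disjoint from $\Gamma$. By integration by parts and Step 2, the right side of (\ref{ex1}) decreases faster than any power of $t$. So does $H_t(A_\psi)$, which is the average of the left side against $\hat\chi$, as in (\ref{avg}). Then (\ref{sp}) forces $A_\psi(x_0)=0$. Thus $\supp A\subset\Gamma-x_0$.

Since $A$ has compact support, $\alpha$ is an entire function of exponential type. By symmetry so is $1/\alpha$. An entire function of exponential type without zeros is the exponential of an affine function. As $\alpha(0)=1$ and $\alpha(-s)=\overline{\alpha(s)}$, we get $\alpha(s)=e^{ic^Ts}$ with $c\in R^d$.

Translate so that $\alpha=1$. Setting $t=0$ in (\ref{rel}) gives $f=\tilde f$. Fourier inversion in $s$ then gives $e^{it(g-\tilde g)}=\beta(t)$ on $I$ for every $t$. So $g-\tilde g$ is constant, and by Lemma \ref{mult} the errors are translated accordingly.
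\end{proof}

Some condition of this kind is needed. Without a critical point, Example 1 extends to any $d$ by adding to both regression functions the same function of further independent regressors. Without separation, periodicity can defeat identification.

\medskip
\textbf{Example 3.} \textit{Let $g=\sin$, and let $f\in D(R)$ be a density that is positive exactly on $(0,3\pi)$. Let $W$ be an independent Bernoulli variable with mean $1/3$. The term $2\pi W$ can be counted either as measurement error or as part of $x^*$, with the same observed law. In the second description $I=(0,5\pi)$, and no critical point is separated.}

\subsection{Arbitrary latent distributions}

At a global extremum no smoothness is needed, and $x^*$ may have mass points or a singular distribution. For a Borel function $g$, say that the design has a \emph{strict minimum} at $x_0$ if $y_0=\operatorname{ess\,inf}g(x^*)$ is finite and the following holds. For each $\epsilon>0$ there is $\delta>0$ such that $g(x^*)\ge y_0+\delta$ almost surely on $\{|x^*-x_0|>\epsilon\}$.

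\begin{theorem}\label{rough}
If two observationally equivalent structures satisfy Assumption 1 and both designs have a strict minimum, the structures are translates.
\end{theorem}

\begin{proof}
Translate each structure so that $x_0=0$ and $y_0=0$. Combining (\ref{equiv}) at $(s,t)$ and at $(0,t)$ gives
\[
\phi_x(s)\Psi(s,t)\tilde\Psi(0,t)=\tilde\phi_x(s)\tilde\Psi(s,t)\Psi(0,t),
\]
first for a dense set of $t$ and then for all $t$. For fixed $s$ both sides are Fourier transforms of finite measures on $[0,\infty)$. These measures coincide, so the identity also holds at $t=i\lambda$ with $\lambda>0$.

The ratio $\Psi(s,i\lambda)/\Psi(0,i\lambda)$ is the characteristic function of the law of $x^*$ reweighted by $e^{-\lambda g(x^*)}$. This law gives $\{|x^*|>\epsilon\}$ probability at most $e^{-\lambda\delta/2}/\Pr(g(x^*)<\delta/2)$. So the ratio tends to one as $\lambda\to\infty$, and the same holds for the second design. Hence $\phi_x=\tilde\phi_x$.

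By Assumption 1, (\ref{equiv}) now reads $\Psi\phi_y=\tilde\Psi\tilde\phi_y$. At $t=0$ this shows that $x^*$ and $\tilde x^*$ have the same law. Fourier inversion in $s$ gives $e^{itg(x^*)}\phi_y(t)=e^{it\tilde g(x^*)}\tilde\phi_y(t)$ almost surely, for each $t$. So the characteristic function of $(g-\tilde g)(x^*)$ has modulus one near zero, and this variable is constant. The constant is zero by the normalization of $y_0$. Then $\phi_y=\tilde\phi_y$.
\end{proof}

\subsection{A necessary and sufficient condition for one regressor}

\textbf{Assumption 3.} \textit{If $g$ has critical points, at least one of them is separated.}

\begin{theorem}\label{iff}
Let $d=1$. In the class defined by Assumptions 1--3, a structure fails to be identified if and only if, for some listed density, one of the following holds:

(i) it has the reverse design, and $\phi_x/\phi_U$ is a characteristic function;

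(ii) it has the direct design, and $\phi_y/\phi_V$ is a characteristic function.
\end{theorem}

\begin{proof}
Take two equivalent structures in the class that are not translates. By Theorem \ref{crit}, one of the regression functions has no critical point. Theorem \ref{main} then gives (i) or (ii).

Conversely, under (i) take the direct design with error characteristic functions $\phi_x/\phi_U$ and $\phi_y\phi_V$. This structure is in the class and is equivalent to the given one. It is not a translate, because $|\phi_U(s)|<1$ for $s\ne0$. Case (ii) is symmetric.
\end{proof}

Three consequences hold within this class. First, a regression function with a critical point is always identified, together with all three distributions. Second, the graph of $g$ is determined up to translation unless the design comes from (F1)--(F3). In those families, after affine changes, $g$ or its inverse has the form $\log\{(c_0+c_1e^z)/(c_2+c_3e^z)\}$. Third, if the true errors are normal, only the linear normal model is unidentified, even when the normality is not known. This follows from Cram\'er's theorem that normal laws have only normal factors.

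\section{Conclusion}

For one regressor and under Assumptions 1--3, this paper has determined exactly when a regression with classical errors in variables needs side information. It does so only when the design comes from one of five families of reversible densities and one error contains the matching factor. For several regressors, identification holds among designs with a separated critical point, and among arbitrary designs with a strict minimum.

The classification assumes that $f$ and $g$ are infinitely differentiable on the interior of the support, which is more than Schennach and Hu (2013) assume. A classification under weaker smoothness, a classification for several regressors without critical points, and rates of estimation are not obtained here.

\section*{References}
\small
\begin{description}
\item Arnold, B.C., E. Castillo and J.M. Sarabia (1999). \emph{Conditional Specification of Statistical Models}. Springer.
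\item Ben-Moshe, D. (2021). Identification of linear regressions with errors in all variables. \emph{Econometric Theory} 37. arXiv:1404.1473.
\item Gassiat, \'E., S. Le Corff and L. Leh\'ericy (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Annals of Statistics} 50. arXiv:2006.14226.
\item H\"ormander, L. (1983). \emph{The Analysis of Linear Partial Differential Operators}, I and II. Springer.
\item Hoyer, P., D. Janzing, J. Mooij, J. Peters and B. Sch\"olkopf (2009). Nonlinear causal discovery with additive noise models. \emph{Advances in Neural Information Processing Systems} 21.
\item Katznelson, Y. (2004). \emph{An Introduction to Harmonic Analysis}, 3rd ed. Cambridge University Press.
\item Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific Journal of Mathematics} 20.
\item Lukacs, E. (1955). A characterization of the gamma distribution. \emph{Annals of Mathematical Statistics} 26.
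\item Narumi, S. (1923). On the general forms of bivariate frequency distributions which are mathematically possible when regression and variation are subjected to limiting conditions. \emph{Biometrika} 15.
\item Newey, W. (2001). Flexible simulated moment estimation of nonlinear errors-in-variables models. \emph{Review of Economics and Statistics} 83.
\item P\"oll\"anen, A. and P. Marttinen (2024). Identifiable causal inference with noisy treatment and no side information. arXiv:2306.10614.
\item Reiers\o l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica} 18.
\item Schennach, S.M. (2007). Instrumental variable estimation of nonlinear errors-in-variables models. \emph{Econometrica} 75.
\item Schennach, S.M. and Y. Hu (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. \emph{Journal of the American Statistical Association} 108, 177--186.
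\item Schwartz, L. (1966). \emph{Th\'eorie des distributions}. Hermann.
\item Stein, E.M. (1993). \emph{Harmonic Analysis}. Princeton University Press.
\item Zhang, K. and A. Hyv\"arinen (2009). On the identifiability of the post-nonlinear causal model. \emph{Uncertainty in Artificial Intelligence} 25. arXiv:1205.2599.
\item Zinde-Walsh, V. (2010). Measurement error and deconvolution in spaces of generalized functions. arXiv:1009.4217.
\end{description}

\end{document}
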